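\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\TL}{\mathsf{TL}}
\newcommand{\LS}{\mathsf{L}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\Non}{\mathsf{Non}}
\newcommand{\vs}{\varsigma}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cupp}{\mathord{\cup}}
\newcommand{\capp}{\mathord{\cap}}
\newcommand{\form}[2]{(#1\,|\,#2)}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Radicals and semisimplicity of the valenced Temperley-Lieb algebra without Gram determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
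\maketitle

\begin{abstract}
We give short, self-contained proofs of the two theorems of Flores and Peltola on the valenced Temperley-Lieb algebra: the semisimplicity criterion and the explicit basis for the radical of each standard module. The first comes from evaluating one elementary symmetric polynomial at a geometric progression. The second comes from two operators that commute inside a valenced node. No Gram determinants, Theta networks, or quantum groups are needed.
\end{abstract}

\tableofcontents

\section{Introduction}

The Temperley-Lieb algebra originates in lattice models~\cite{TL71} and subfactors~\cite{Jon83}. Its representations are governed by a bilinear form on link states~\cite{Wes95,GL96,RSA14}. With conformal field theory in mind, S.~Flores and E.~Peltola~\cite{FP18} studied a version in which several strands may end at one node. They decided when this valenced algebra is semisimple, and they found bases for the radicals of its standard modules. This article reproves both theorems, under the original hypotheses, by a shorter route.

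\subsection{Background: Temperley-Lieb algebra}

Fix $q\in\bC^\times$. Put $[0]=0$, $[k]=q^{k-1}+q^{k-3}+\dots+q^{1-k}$, and $\nu=-[2]$, so that
\begin{equation}\label{cheb}
[j-1]+\nu[j]+[j+1]=0 .
\end{equation}
Let $p$ be the order of $q^2$ if this order is finite and greater than one, and let $p=\infty$ otherwise. This is the number $\bar{\mathfrak p}(q)$ of~\cite{FP18}. For $k\ge1$ we have $[k]=0$ exactly when $p\mid k$, where $\infty$ divides no positive integer. We call an integer $h\ge0$ \emph{critical} if $p\mid h+1$.

An \emph{$(n,m)$-diagram} is a planar pairing of $n$ left points and $m$ right points. These diagrams form a basis of the space $\TL_n^m$ of \emph{tangles}. Tangles multiply by concatenation, each closed loop giving a factor $\nu$. The Temperley-Lieb algebra is $\TL_n=\TL_n^n$, with identity diagram $1_n$. We write $T^\dagger$ for the left-right reflection of $T$, and $T\otimes1$ for $T$ with one more through-strand placed last. The diagram $\cupp_i\in\TL_n^{n-2}$ joins the left points $i,i+1$ and has only through-strands otherwise. Its reflection $\capp_i$ is a \emph{cap}.

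An \emph{$(n,s)$-link pattern} is an $(n,s)$-diagram that joins no two right points. Its $s$ through-strands are its \emph{defects}. Its other strands are \emph{links} $(i,j)$ with $1\le i<j\le n$, and we say that such a link \emph{ends at} $j$. The \emph{standard module} $\LS_n^{(s)}$ is $\TL_n^s$ modulo the diagrams that join two right points. It has the link patterns as a basis, and its elements are \emph{link states}. We set $\LS_n^{(s)}=0$ for $s<0$.

For $x,y\in\LS_n^{(s)}$, let $\form xy$ be the coefficient of $1_s$ in $x^\dagger y$. This bilinear form is symmetric, and $\form{x}{Ty}=\form{T^\dagger x}{y}$. Hence every tangle in $\TL_m^n$ maps the radical $\rad\LS_n^{(s)}$ of the form into $\rad\LS_m^{(s)}$.

\subsection{Main results: valenced Temperley-Lieb algebra}

Let $\vs=(s_1,\dots,s_d)$ be a sequence of positive integers with sum $n$. Throughout, we assume $\max\vs<p$, which is the condition under which the valenced algebra $\TL_\vs(\nu)$ is defined. Section~\ref{sec:alg} recalls this algebra and its standard modules $\LS_\vs^{(s)}$. Let $\EE_\vs$ be the set of $s$ with $\LS_\vs^{(s)}\ne0$, and let $\LS_\vs=\bigoplus_{s\in\EE_\vs}\LS_\vs^{(s)}$.

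We write $q\in\Non_\vs^{(s)}$ if there is \emph{no} integer $k$ with
\begin{equation}\label{bad}
1\le k<p,\qquad s+2k\le n,\qquad p\mid s+k+1,
\end{equation}
and we put $\Non_\vs=\bigcap_{s\in\EE_\vs}\Non_\vs^{(s)}$. These are the sets of~\cite{FP18}. Indeed, let $p$ be finite and let $R_s$ be the residue of $s+1$ modulo $p$. Then~\eqref{bad} has no solution exactly when $R_s=0$ or $(n-s)/2\le p-1-R_s$. For $p=\infty$, both definitions always hold.

\begin{theorem}[{\cite[theorem~6.9]{FP18}}]\label{thm:ss}
Let $\max\vs<p$, and let $\rho\colon\TL_\vs(\nu)\to\bigoplus_{s\in\EE_\vs}\End\LS_\vs^{(s)}$ be the link state representation. Then these six conditions are equivalent:
\begin{enumerate}
\item $\TL_\vs(\nu)$ is semisimple.
\item $\rad\LS_\vs=0$.
\item $\rho$ is injective.
\item $\rho$ is an isomorphism.
\item The modules $\LS_\vs^{(s)}$, $s\in\EE_\vs$, are simple and pairwise non-isomorphic, and every simple module is isomorphic to one of them.
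\item $q\in\Non_\vs$.
\end{enumerate}
\end{theorem}

The second theorem involves radical tails and trivalent link states $\bar\alpha$, which section~\ref{sec:triv} recalls.

\begin{theorem}[{\cite[theorem~5.16]{FP18}}]\label{thm:basis}
Let $\max\vs<p$. As $\alpha$ runs over the $(\vs,s)$-valenced link patterns with a radical tail, the states $\bar\alpha$ form a basis of $\rad\LS_\vs^{(s)}$.
\end{theorem}

\subsection{Ideas of the proofs}

In~\cite{FP18}, condition~6 is reached at the end of a long chain. One evaluates Theta networks, computes three families of Gram determinants, treats three kinds of tails to obtain theorem~\ref{thm:basis}, and then counts walks. We replace this chain by two observations.

First, applying caps to a nonzero radical vector for as long as possible produces a nonzero link state killed by every cap. When link states are written as polynomials, such a state becomes an elementary symmetric polynomial in rescaled variables. One substitution then yields~\eqref{bad}. Such a state is also fixed by every Jones-Wenzl projector, so it survives the passage to valenced nodes. This gives theorem~\ref{thm:ss} independently of theorem~\ref{thm:basis}.

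Second, trivalent link states are words in two operators $u$ and $D$, each of which adds one point. The commutator $Du-uD$ links the two new points to each other, so it vanishes inside a valenced node. Theorem~\ref{thm:basis} follows by sorting letters.

We use two outside inputs. One is the existence of the Jones-Wenzl projectors, which the definitions already require. The other is the textbook theory of semisimple algebras.

\subsection{Organization of this article}

Section~\ref{sec:alg} recalls the valenced algebra, and section~\ref{sec:std} introduces $u$ and $D$. Section~\ref{sec:triv} expresses trivalent link states through these operators. Section~\ref{sec:nondeg} decides when a radical vanishes, section~\ref{sec:basis} proves theorem~\ref{thm:basis}, and section~\ref{sec:ss} proves theorem~\ref{thm:ss}. A reader who wants only theorem~\ref{thm:ss} can skip sections~\ref{sec:triv} and~\ref{sec:basis}.

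\begin{center}\bf Relation to previous work\end{center}

Both theorems are due to Flores and Peltola. So are the statements of proposition~\ref{prop:non} and corollary~\ref{cor:explicit}, and the comparison with the ordinary algebra in lemmas~\ref{lem:P} and~\ref{lem:pirad}~\cite[appendix~B]{FP18}. The orthogonal splitting in corollary~\ref{cor:split} is the one behind the Gram determinant recursion of B.~Westbury~\cite{Wes95} and of D.~Ridout and Y.~Saint-Aubin~\cite{RSA14}. The coefficients of $D$ come from the single-clasp expansion of the Jones-Wenzl projector~\cite{FK97,Mor15}. Paths between critical lines appear in~\cite{Mar91,GW93}. The equivalence of conditions~1--5 is the cellular algebra argument of J.~Graham and G.~Lehrer~\cite{GL96}, written out for this case.

Reducing to states killed by all caps is a form of the usual truncation argument~\cite{Mar91,Spe20}. The statement of lemma~\ref{lem:key} is also known. It is part of the description of homomorphisms between standard modules~\cite{GL98,Spe20}, and of trivial submodules of Specht modules~\cite[section~24]{Jam78},~\cite{Lyl06}. Our polynomials are the familiar spin-chain vectors of link patterns~\cite{FK97,FP20}, and the substitution resembles the wheel conditions used for loop models, as in~\cite{FZJ12}. What we have not found elsewhere is the proof of lemma~\ref{lem:key} by this substitution, the direct passage to valenced nodes in proposition~\ref{prop:non}, and the sorting argument of section~\ref{sec:basis}.

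There are other approaches. R.~Spencer~\cite{Spe21} studies valenced algebras in mixed characteristic, building on the modular theory of $\TL_n$; see~\cite{Spe20,MSS26} for that theory. Semisimplicity and fusion can be treated with tilting modules and Schur-Weyl duality~\cite{AST15,STWZ21}. F.~Goodman and H.~Wenzl~\cite{GW26} recently gave a determinant-free semisimplicity criterion for towers with a Jones basic construction. It uses Markov traces and assumes an invertible loop parameter, whereas we allow $\nu=0$ and treat each standard module separately.

\section{Diagram algebras}\label{sec:alg}

In this section, we describe the valenced algebra by ordinary diagrams, drawing a node of valence $s_j$ as $s_j$ adjacent points.

For $t<p$, the \emph{Jones-Wenzl projector} $P_t\in\TL_t$ is $1_t$ plus a combination of other diagrams, and it satisfies $P_t^2=P_t=P_t^\dagger$ and $P_t\cupp_i=0$ for all $i$~\cite{Wen87,KL94}. Cut $\{1,\dots,n\}$ into consecutive \emph{blocks} of sizes $s_1,\dots,s_d$. Let $P\in\TL_n$ consist of $P_{s_1},\dots,P_{s_d}$ placed on these blocks.

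A \emph{loop link} joins two points of one block on the same side. An $(n,n)$-diagram or an $(n,s)$-link pattern is \emph{valenced} if it has no loop link. Let $\pi=\pi_\vs$ be the linear map that fixes valenced diagrams and patterns and kills all others. The algebra $\TL_\vs(\nu)$ is spanned by the valenced diagrams, and $\LS_\vs^{(s)}$ is spanned by the set $\LP_\vs^{(s)}$ of valenced $(n,s)$-link patterns. The product, action, and bilinear form of~\cite{FP18} are
\[
T\cdot U=\pi(TPU),\qquad T\cdot x=\pi(TPx),\qquad \form xy_\vs=\form{Px}{Py}.
\]
The radical $\rad\LS_\vs^{(s)}$ refers to this form, and $\rad\LS_\vs=\bigoplus_s\rad\LS_\vs^{(s)}$.

\begin{lem}\label{lem:P}
Let $y\in\LS_n^{(s)}$ and $T\in\TL_n$.
\begin{enumerate}
\item We have $P\pi(y)=Py$ and $\pi(Py)=\pi(y)$. Likewise, $P\pi(T)P=PTP$ and $\pi(PTP)=\pi(T)$.
\item If $y\ne0$ is killed by every cap, then $\pi(y)\ne0$.
\end{enumerate}
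\end{lem}

\begin{proof}
A loop link equals or encloses a loop link $(i,i+1)$, which $P$ kills. Also, $P-1_n$ is a combination of diagrams that have such a loop link on each side. These two facts give item~1. In item~2, the second fact gives $Py=y$, so $P\pi(y)=y\neq0$.
\end{proof}

By item~1, the maps $T\mapsto PTP$ and $x\mapsto Px$, with inverse $\pi$, identify $\TL_\vs(\nu)$ with the algebra $P\,\TL_nP$ and $\LS_\vs^{(s)}$ with its module $P\LS_n^{(s)}$.

\section{Standard modules}\label{sec:std}

In this section, we relate valenced radicals to ordinary ones, and then record how ordinary radicals change when a point is added.

\subsection{Valenced and ordinary radicals}

\begin{lem}\label{lem:pirad}
We have $\rad\LS_\vs^{(s)}=\pi(\rad\LS_n^{(s)})$.
\end{lem}

\begin{proof}
For $x\in\LS_\vs^{(s)}$ and $y\in\LS_n^{(s)}$, we have $\form{x}{\pi y}_\vs=\form{Px}{Py}=\form{Px}{y}$. So $\pi y$ is radical if $y$ is. Conversely, if $x$ is radical, then so is $Px$, and $x=\pi(Px)$.
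\end{proof}

\subsection{Adding one point}

For an $(m,r)$-link pattern $x$, put
\begin{equation}\label{ops}
ux=x\otimes1,\qquad bx=(x\otimes1)\cupp_r,\qquad Dx=\sum_{i=1}^r[i]\,(x\otimes1)\cupp_i ,
\end{equation}
with $bx=Dx=0$ if $r=0$, and extend linearly. Thus $u$ adds a point carrying a defect, and $b$ adds a point and joins it to the last defect. The $i$th term of $Dx$ joins defects number $i$ and $i+1$ of $ux$.

The last point of a pattern either carries a defect or ends a link. Hence, for $h\ge0$,
\begin{equation}\label{ub}
\LS_{m+1}^{(h)}=u\LS_m^{(h-1)}\oplus b\LS_m^{(h+1)},
\qquad\text{and}\qquad
Dx-[h+1]\,bx\in u\LS_m^{(h-1)}\quad\text{for }x\in\LS_m^{(h+1)} ,
\end{equation}
where $u$ and $b$ are injective.

\begin{lem}\label{lem:ids}
Let $x\in\LS_m^{(r)}$. For link states $y$ of the appropriate sizes,
\begin{gather}
\form{ux}{uy}=\form xy,\qquad \form{Dx}{uy}=0,\qquad \form{Dx}{by}=-[r+1]\form xy,\label{forms}\\
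Dux=uDx+[r+1]\,bux.\label{comm}
\end{gather}
\end{lem}

\begin{proof}
The first identity is clear. For~\eqref{comm}, split off the last term of the sum defining $Dux$.

For the other two identities, let $x$ and $z\in\LS_{m+1}^{(r-1)}$ be patterns, with $r\ge1$. The tangle $T=z^\dagger(x\otimes1)$ is a multiple of an $(r-1,r+1)$-diagram, and $\form{Dx}{z}$ is the coefficient of the identity in $\sum_i[i]\,T\cupp_i$. This vanishes unless the diagram is a cap $\capp_j$ with $1\le j\le r$. The coefficient of the identity in $\capp_j\cupp_i$ is $\nu$ for $i=j$, is $1$ for $i=j\pm1$, and is $0$ otherwise. By~\eqref{cheb}, the cap $\capp_j$ therefore contributes $0$ if $j<r$ and $-[r+1]$ if $j=r$.

It remains to find the coefficient of $\capp_r$ in $T$. If $z=uy$, then $T=y^\dagger x\otimes1$, and the coefficient is $0$. If $z=by$, then $T=\capp_r(y^\dagger x\otimes1)$. The map $U\mapsto\capp_r(U\otimes1)$ only moves a boundary point from left to right, so it is a bijection on diagrams. It sends $1_r$ to $\capp_r$, so the coefficient is $\form xy$.
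\end{proof}

\begin{cor}\label{cor:split}
\leavevmode
\begin{enumerate}
\item The operator $D$ maps $\rad\LS_m^{(r)}$ into the radical, and it maps all of $\LS_m^{(r)}$ into the radical if $r$ is critical. It is injective on $\LS_m^{(r)}$ if $[r]\ne0$.
\item If $h\ge0$ is not critical, then
\[
\LS_{m+1}^{(h)}=u\LS_m^{(h-1)}\oplus D\LS_m^{(h+1)}
\qquad\text{and}\qquad
\rad\LS_{m+1}^{(h)}=u\rad\LS_m^{(h-1)}\oplus DK,
\]
where $K=\LS_m^{(h+1)}$ if $h+1$ is critical, and $K=\rad\LS_m^{(h+1)}$ otherwise.
\end{enumerate}
\end{cor}

\begin{proof}
Item~1 and the first decomposition follow from~\eqref{ub} and~\eqref{forms}. The same formulas show that this decomposition is orthogonal, that $u$ preserves the form, and that $\form{Dx}{Dy}=-[h+1][h+2]\form xy$.
\end{proof}

Every link pattern is a unique word in $u$ and $b$ applied to the empty pattern. The letter for the point $j$ is $b$ exactly when a link ends at $j$. The pattern is valenced exactly when, within each block, all letters $b$ act before all letters $u$. The \emph{weight} of a pattern is the sum of the points at which its links end. When a word is applied to a state, its \emph{heights} are the successive numbers of defects, including the first and the last.

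\section{Trivalent link states}\label{sec:triv}

In this section, we recall the vectors in theorem~\ref{thm:basis} and write them in terms of $u$ and $D$. If $p=\infty$ or $s$ is critical, then no pattern has a radical tail. So assume that $p$ is finite and $s$ is not critical. Let $\Delta_-$ and $\Delta_+=\Delta_-+p$ be the integers congruent to $-1$ modulo $p$ with $\Delta_-<s<\Delta_+$.

\subsection{Definition of the trivalent link states}

For $\alpha\in\LP_\vs^{(s)}$, let $r_j$ be the height of its word after block $j$, and let $a_j$ be the number of letters $b$ in that block. The \emph{apex} of block $j$ is $h_j=r_j+a_j$. The lowest height in the block is $h_j-s_j$. In~\cite{FP18}, these two numbers are $h_{\max,j-1}$ and $h_{\min,j-1}$. Call block $j$ \emph{interior} if $\Delta_-<h_j-s_j$ and $h_j<\Delta_+$.

Each letter of the word can be viewed as a three-vertex with legs of sizes $r$, $1$, and $r\pm1$. To \emph{close} the vertex is to put Jones-Wenzl projectors on its legs.

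\begin{defn}[{\cite[definition~4.3, remark~4.4, and section~5]{FP18}}]\label{def:tail}
The pattern $\alpha$ has a \emph{radical tail} if some block is not interior and the last such block $J$ satisfies $h_J\ge\Delta_+$. In that case, close the vertices of $\alpha$ from the last point backward, stopping on reaching height $\Delta_+$ or the start of block $J$. The image of the result in $\LS_\vs^{(s)}$ is the \emph{trivalent link state} $\bar\alpha$. Projectors of size at least $p$ are interpreted by computing at a generic parameter $q'$ and letting $q'\to q$.
\end{defn}

The two ways of stopping are the type-one and type-two radical tails of~\cite{FP18}. Their third stopping condition, $h_J-s_J\le\Delta_-$, cannot hold together with $h_J\ge\Delta_+$, because $s_J<p$.

\subsection{Properties of the trivalent link states}

\begin{lem}\label{lem:triv}
Let $\alpha\in\LP_\vs^{(s)}$ have a radical tail.
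\begin{enumerate}
\item In blocks $J,\dots,d$ of the word of $\alpha$, replace each letter $b$ that acts on $r\le\Delta_+$ defects by $D/[r]$. Applying $\pi$ to the resulting state gives $\bar\alpha$.
\item The state $\bar\alpha$ is $\alpha$ plus a combination of patterns of smaller weight. In particular, the states in theorem~\ref{thm:basis} are linearly independent.
\end{enumerate}
\end{lem}

\begin{proof}
1. At a generic parameter, we have
\[
(P_r\otimes1)P_{r+1}=P_{r+1},\qquad
(P_r\otimes1)\cupp_rP_{r-1}=\sum_{i=1}^r\frac{[i]}{[r]}\,\cupp_iP_{r-1}.
\]
The first identity holds because $P_{r+1}$ kills every non-identity diagram. In the second, $P_{r-1}$ kills all $(r+1,r-1)$-diagrams except the $\cupp_i$. So the left side is $\sum_ic_i\cupp_iP_{r-1}$, where $c_r=1$ comes from the identity term of $P_r$. Applying $\capp_j$ with $j<r$ gives $c_{j-1}+\nu c_j+c_{j+1}=0$, with $c_0=0$. Hence $c_i=[i]/[r]$.

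Thus a closed vertex turns $xP_r$ into $(ux)P_{r+1}$ or $(Dx/[r])P_{r-1}$. The final projector $P_s$ does not change the class in $\LS_n^{(s)}$. Every denominator $[r]$ that occurs has $\Delta_-+1<r\le\Delta_+$, so it is nonzero at $q$. The limit $q'\to q$ is therefore evaluation at $q$.

2. The last term of $Dx/[r]$ is $bx$. In every other term, the new link ends before the new point.
\end{proof}

\section{Radical of the link state bilinear form}

In this section, we first decide when $\rad\LS_\vs^{(s)}$ vanishes, and then determine it in the remaining cases.

\subsection{Nondegenerate cases}\label{sec:nondeg}

\begin{lem}\label{lem:key}
Let $k\ge1$, and suppose that a nonzero $y\in\LS_{s+2k}^{(s)}$ is killed by every cap. Then $p\mid s+k+1$ and $k<p$.
\end{lem}

\begin{proof}
Put $N=s+2k$ and $\ell=s+k+1$. To each link pattern $\alpha$, attach the polynomial
\[
f_\alpha=\prod_{\text{links }(i,j)\text{ of }\alpha}(z_j-qz_i),
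\]
and extend linearly. The product of the $z_j$ over the ends of the links is the unique monomial of $f_\alpha$ with the largest sum of indices, and it determines $\alpha$. So the $f_\alpha$ are linearly independent, and $f_y\ne0$.

For a polynomial of degree at most one in each variable, write $f=A+Bz_i+Cz_{i+1}+Ez_iz_{i+1}$ with $A,B,C,E$ free of $z_i,z_{i+1}$. Put $\partial_if=B-q^{-1}C$. Then $f_{\capp_i\alpha}=\partial_if_\alpha$, if the remaining points keep their labels. The table checks this in all planar configurations; in its last three rows, $h<j$.
\[
\begin{array}{l|l|l}
\text{strands at }i\text{ and }i+1&\text{factors involving }z_i,z_{i+1}&\text{image under }\partial_i\\\hline
\text{two defects}&1&0\\
(i,i+1)&z_{i+1}-qz_i&\nu\\
(h,i),\ \text{defect}&z_i-qz_h&1\\
\text{defect},\ (i+1,j)&z_j-qz_{i+1}&1\\
(h,i),\ (i+1,j)&(z_i-qz_h)(z_j-qz_{i+1})&z_j-qz_h\\
(j,i),\ (h,i+1)&(z_i-qz_j)(z_{i+1}-qz_h)&z_j-qz_h\\
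(i,j),\ (i+1,h)&(z_j-qz_i)(z_h-qz_{i+1})&z_j-qz_h
\end{array}
\]
Hence $\partial_if_y=0$ for all $i$. In other words, raising an index $i$ in a monomial to an unused index $i+1$ multiplies its coefficient in $f_y$ by $q$. Since $f_y$ is homogeneous of degree $k$, we obtain
\[
f_y=c\;e_k(qz_1,q^2z_2,\dots,q^Nz_N),\qquad c\ne0,
\]
where $e_k$ is the $k$th elementary symmetric polynomial.

In any $(N,s)$-link pattern, the link that ends first joins two adjacent points. As there are $k$ links, it ends no later than $N-k+1=\ell$. So every $f_\alpha$ vanishes when we put $z_i=q^i$ for $i\le\ell$. The other $k-1$ variables stay free, and with $w_i=q^{\ell+i}z_{\ell+i}$ we get
\[
0=\sum_{j=1}^k e_j(q^2,q^4,\dots,q^{2\ell})\;e_{k-j}(w_1,\dots,w_{k-1}).
\]
The polynomials $e_{k-j}(w)$ are nonzero and have distinct degrees, so all their coefficients in this sum vanish. Equivalently,
\[
\prod_{i=1}^\ell(1-q^{2i}X)\equiv1\pmod{X^{k+1}}.
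\]
The coefficient of $X$ gives $q^2+\dots+q^{2\ell}=0$, so $q^2\ne1$ and $q^{2\ell}=1$. Thus $p\mid\ell$, and the product equals $(1-X^p)^{\ell/p}$. Its coefficient of $X^p$ is $-\ell/p\ne0$, so $k<p$.
\end{proof}

\begin{prop}\label{prop:non}
For $s\in\EE_\vs$, the radical $\rad\LS_\vs^{(s)}$ vanishes exactly when $q\in\Non_\vs^{(s)}$. In particular, it vanishes if $p=\infty$ or $s$ is critical.
\end{prop}

\begin{proof}
Given a nonzero vector in $\rad\LS_m^{(s)}$, apply caps to it for as long as some cap gives a nonzero result. This ends with
\begin{equation}\label{descent}
0\ne y\in\rad\LS_r^{(s)}\ \text{ killed by every cap},\qquad s<r\le m.
\end{equation}
Here $r\ne s$ because $\LS_s^{(s)}$ is spanned by $1_s$ and $\form{1_s}{1_s}=1$.

Suppose that $\rad\LS_\vs^{(s)}\ne0$. Then $\rad\LS_n^{(s)}\ne0$ by lemma~\ref{lem:pirad}. Lemma~\ref{lem:key}, applied to~\eqref{descent}, shows that $k=(r-s)/2$ satisfies~\eqref{bad}.

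Conversely, let $k$ satisfy~\eqref{bad}. Then $s+k$ is critical, and $[s+k],\dots,[s+1]$ are nonzero. By item~1 of corollary~\ref{cor:split}, $D^k1_{s+k}$ is a nonzero vector in $\rad\LS_{s+2k}^{(s)}$. So there is a state $y$ as in~\eqref{descent} with $r\le n$.

Take a pattern in $\LP_\vs^{(s)}$ and repeatedly cut an outermost link into two defects, until it becomes a pattern $\alpha\in\LP_\vs^{(r)}$. Then $\pi(\alpha y)\in\rad\LS_\vs^{(s)}$ by lemma~\ref{lem:pirad}, and it remains to see that this vector is nonzero. Let $\vs'$ list the nonzero numbers of defects of $\alpha$ in the successive blocks, so $\max\vs'<p$. The map $\beta\mapsto\alpha\beta$ sends distinct $(r,s)$-link patterns to distinct $(n,s)$-link patterns, and $\alpha\beta$ is $\vs$-valenced exactly when $\beta$ is $\vs'$-valenced. Therefore $\pi_\vs(\alpha y)=\alpha\,\pi_{\vs'}(y)$, which is nonzero by item~2 of lemma~\ref{lem:P}.
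\end{proof}

\subsection{Valenced radical at roots of unity}\label{sec:basis}

Proposition~\ref{prop:non} proves theorem~\ref{thm:basis} when $p=\infty$ or $s$ is critical. We now assume $\Delta_-<s<\Delta_+$ as in section~\ref{sec:triv}, and call $\{h:\Delta_-<h<\Delta_+\}$ the \emph{strip}. For every $m$, we have
\begin{equation}\label{wall}
\rad\LS_m^{(\Delta_-)}=0 .
\end{equation}
Indeed, either the module is zero, or $\Delta_-$ is critical and proposition~\ref{prop:non} applies with all valences equal to one.

Let $\delta$ act as $D$ on states with at most $\Delta_+$ defects, and as $b$ on all others. Write $\vs=(\hat\vs,t)$, so the last block has size $t$. For $0\le a\le t$, put $r=s+2a-t$ and define
\[
\Phi_a\colon\LS_{n-t}^{(r)}\to\LS_\vs^{(s)},\qquad \Phi_ax=\pi(u^{t-a}\delta^ax).
\]
The operators~\eqref{ops} never remove a link, so $\Phi_a=\Phi_a\pi_{\hat\vs}$.

\begin{lem}\label{lem:sort}
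Let $x\in\LS_{n-t}^{(r)}$, and let $w$ be a word with $a$ letters $\delta$ and $t-a$ letters $u$. Then $\pi(wx)$ is $0$ or $\Phi_ax$. It is $\Phi_ax$ if no height of $w$ exceeds $\Delta_+$.
\end{lem}

\begin{proof}
Unless $w=u^{t-a}\delta^a$, the word contains a factor $\delta u$. The operator $bu$ in that position creates a loop link in the last block. So $\pi(wx)=0$ if this $\delta$ acts as $b$, which requires a height above $\Delta_+$. If it acts as $D$, then by~\eqref{comm} we may replace the factor by $u\delta$ without changing $\pi(wx)$. This lowers one height and keeps the others. Repeating the step proves both claims.
\end{proof}

\begin{prop}\label{prop:rec}
We have
\[
\rad\LS_\vs^{(s)}=\sum_{\substack{0\le a\le t\\ s+a-t>\Delta_-}}\Phi_aK_a,
\qquad\text{where}\quad
K_a=\begin{cases}\rad\LS_{n-t}^{(s+2a-t)},&s+a<\Delta_+,\\[2pt]
\LS_{n-t}^{(s+2a-t)},&s+a\ge\Delta_+.\end{cases}
\]
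\end{prop}

\begin{proof}
By lemma~\ref{lem:pirad}, the left side is $\pi(\rad\LS_n^{(s)})$. We check the two inclusions.

\smallskip
$\supset$: By corollary~\ref{cor:split}, a letter $u$ or $\delta$ that lands in the strip sends radical vectors to radical vectors. A letter $\delta$ applied at height $\Delta_+$ sends every vector to a radical vector. Let $x\in K_a$, and note that the lowest height of $u^{t-a}\delta^a$ is $s+a-t>\Delta_-$.
\begin{itemize}
\item If $s+a<\Delta_+$, then $x$ is radical and this word stays in the strip.
\item If $s+a\ge\Delta_+$ and $r\ge\Delta_+$, then the word descends through $\Delta_+$ and stays in the strip afterward.
\item If $s+a\ge\Delta_+$ and $r<\Delta_+$, put $e=\Delta_+-r$, so $e\le t-a$. The word $w=u^{t-a-e}\delta^au^e$ rises to $\Delta_+$ and stays in the strip afterward, since $1\le a<p$. Moreover, $\Phi_ax=\pi(wx)$ by lemma~\ref{lem:sort}.
\end{itemize}
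In each case, $\Phi_ax$ is the image under $\pi$ of a radical vector.

\smallskip
$\subset$: Remove the last $t$ points from a vector in $\rad\LS_n^{(s)}$, one at a time, using the formula for the radical in corollary~\ref{cor:split}. A term that reaches height $\Delta_-$ vanishes by~\eqref{wall}. Once a term reaches height $\Delta_+$, continue instead with
\[
\LS_{m+1}^{(h)}=u\LS_m^{(h-1)}+\delta\LS_m^{(h+1)}.
\]
This holds for all $h>\Delta_-$, by corollary~\ref{cor:split} in the strip and by~\eqref{ub} above it. Because $t<p$, such a term never reaches $\Delta_-$.

We obtain a sum of terms $wx$ as in lemma~\ref{lem:sort}, so it suffices to place each $\Phi_ax$ in the right side. There are two kinds of terms.
\begin{itemize}
\item The word $w$ visits $\Delta_+$. It then needs at least $\Delta_+-s$ letters $\delta$ to end at $s$. So $s+a\ge\Delta_+$, whence $s+a-t>\Delta_-$ and $x\in K_a$.
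\item The word $w$ stays in the strip, and $x$ is radical. If $s+a-t>\Delta_-$, then $x\in K_a$. Otherwise $r-a\le\Delta_-<r$. As $D$ preserves radicals, \eqref{wall} gives $\delta^ax=D^ax=0$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:basis}]
By item~2 of lemma~\ref{lem:triv}, it suffices to show that the span of the states $\bar\alpha$ is the radical. We use induction on $d$. For $d=0$, the radical is zero and there are no radical tails.

Each $\alpha\in\LP_\vs^{(s)}$ is uniquely $u^{t-a}b^a\beta$ with $\beta\in\LP_{\hat\vs}^{(r)}$, and its last block has apex $s+a$. If $s+a-t\le\Delta_-$, then $\alpha$ has no radical tail. For every other $a$, all $\beta\in\LP_{\hat\vs}^{(r)}$ occur, and item~1 of lemma~\ref{lem:triv} gives the following.
\begin{itemize}
\item If $s+a\ge\Delta_+$, then $\alpha$ has a radical tail, and $\bar\alpha$ is a nonzero multiple of $\Phi_a\beta$. These vectors span $\Phi_a\LS_{\hat\vs}^{(r)}=\Phi_aK_a$.
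\item If $s+a<\Delta_+$, then the last block is interior and $r$ lies in the strip. So $\alpha$ has a radical tail exactly when $\beta$ does, and then $\bar\alpha$ is a nonzero multiple of $\Phi_a\bar\beta$. By induction and lemma~\ref{lem:pirad}, these vectors span $\Phi_a\rad\LS_{\hat\vs}^{(r)}=\Phi_aK_a$.
\end{itemize}
Proposition~\ref{prop:rec} completes the induction.
\end{proof}

\section{Semisimplicity of the valenced Temperley-Lieb algebra}\label{sec:ss}

In this section, we deduce theorem~\ref{thm:ss} from proposition~\ref{prop:non} by linear algebra, and then make condition~6 explicit. We use two textbook facts about a finite-dimensional $\bC$-algebra $A$~\cite{Lam91}. If $A$ is semisimple, then it has no nonzero nilpotent ideal. If $M_1,\dots,M_l$ are pairwise non-isomorphic simple modules, then $A\to\bigoplus_i\End M_i$ is surjective (the density theorem).

\begin{proof}[Proof of theorem~\ref{thm:ss}]
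As in section~\ref{sec:alg}, we work with $A=P\,\TL_nP$ and $M_s=P\LS_n^{(s)}$. A valenced diagram with $s$ through-strands is uniquely $\alpha\beta^\dagger$ with $\alpha,\beta\in\LP_\vs^{(s)}$. Hence $A=\bigoplus_{s\in\EE_\vs}A_s$ as a vector space, where $A_s\cong M_s\otimes M_s$ has the basis $P\alpha\beta^\dagger P$. For $\gamma\in M_r$, the state $\beta^\dagger P\gamma$ lies in $\LS_s^{(r)}$, so
\begin{equation}\label{tri}
P\alpha\beta^\dagger P\,\gamma=\begin{cases}0,&r>s,\\ \form{P\beta}{\gamma}\,P\alpha,&r=s.\end{cases}
\end{equation}

\smallskip
\noindent$2\Leftrightarrow3\Leftrightarrow4$: By~\eqref{tri}, the linear map $\rho$ is block triangular, with square diagonal blocks $A_s\to\End M_s$. Such a block is invertible exactly when the form on $M_s$ is nondegenerate.

\smallskip
\noindent$4\Rightarrow1$ and $4\Rightarrow5$: Both conclusions hold for any direct sum of matrix algebras.

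\smallskip
\noindent$5\Rightarrow4$: The density theorem makes $\rho$ surjective, and its source and target have the same dimension.

\smallskip
\noindent$1\Rightarrow3$: Let $T\in\ker\rho$ and $\alpha\in\LP_\vs^{(s)}$. The tangle $TP\alpha$ vanishes in $\LS_n^{(s)}$, so all its diagrams have fewer than $s$ through-strands. Hence $TA_s\subset\bigoplus_{r<s}A_r$ for every $s$. So $\ker\rho$ is a nilpotent ideal, and it is zero.

\smallskip
\noindent$2\Leftrightarrow6$: Apply proposition~\ref{prop:non} to each $s\in\EE_\vs$.
\end{proof}

\begin{cor}\label{cor:explicit}
Let $\max\vs<p$. Then $\TL_\vs(\nu)$ is semisimple exactly when $n<p$, or $p=2$ and $n$ is odd.
\end{cor}

\begin{proof}
A solution of~\eqref{bad} has $p\le s+k+1\le n$. For $p=2$, it has $k=1$ and $s$ even. So there is no solution with $s\in\EE_\vs$ in the two stated cases.

In every other case, choose $k\in\{1,2\}$ so that $s=p-1-k$ has the parity of $n$. Then $s\ge0$ and~\eqref{bad} holds, so it remains to check that $s\in\EE_\vs$. Put $m=(n+s)/2$, so that $m\ge p-1\ge\max\vs$. In the word $b^{n-m}u^m$, at most one block contains both letters, say $e$ letters $u$ and $a$ letters $b$. That block starts at height $m-e\ge a$, so we may let its letters $b$ act first. The result is a valenced pattern with $s$ defects.
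\end{proof}

\begin{thebibliography}{STWZ21}

\bibitem[AST15]{AST15} H.~H.~Andersen, C.~Stroppel, and D.~Tubbenhauer. Semisimplicity of Hecke and (walled) Brauer algebras. arXiv:1507.07676, 2015.

\bibitem[FK97]{FK97} I.~B.~Frenkel and M.~G.~Khovanov. Canonical bases in tensor products and graphical calculus for $U_q(\mathfrak{sl}_2)$. \emph{Duke Math. J.}, 87(3):409--480, 1997.

\bibitem[FP18]{FP18} S.~M.~Flores and E.~Peltola. Standard modules, radicals, and the valenced Temperley-Lieb algebra. arXiv:1801.10003, 2018.

\bibitem[FP20]{FP20} S.~M.~Flores and E.~Peltola. Higher-spin quantum and classical Schur-Weyl duality for $\mathfrak{sl}_2$. arXiv:2008.06038, 2020.

\bibitem[FZJ12]{FZJ12} T.~Fonseca and P.~Zinn-Justin. Higher spin polynomial solutions of quantum Knizhnik-Zamolodchikov equation. arXiv:1212.4672, 2012.

\bibitem[GL96]{GL96} J.~J.~Graham and G.~I.~Lehrer. Cellular algebras. \emph{Invent. Math.}, 123(1):1--34, 1996.

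\bibitem[GL98]{GL98} J.~J.~Graham and G.~I.~Lehrer. The representation theory of affine Temperley-Lieb algebras. \emph{Enseign. Math.}, 44:173--218, 1998.

\bibitem[GW93]{GW93} F.~M.~Goodman and H.~Wenzl. The Temperley-Lieb algebra at roots of unity. \emph{Pacific J. Math.}, 161(2):307--334, 1993.

\bibitem[GW26]{GW26} F.~M.~Goodman and H.~Wenzl. Semisimplicity criteria for algebras with a Jones basic construction. arXiv:2605.08649, 2026.

\bibitem[Jam78]{Jam78} G.~D.~James. \emph{The representation theory of the symmetric groups}. Lecture Notes in Mathematics 682, Springer, 1978.

\bibitem[Jon83]{Jon83} V.~F.~R.~Jones. Index for subfactors. \emph{Invent. Math.}, 72:1--25, 1983.

\bibitem[KL94]{KL94} L.~H.~Kauffman and S.~L.~Lins. \emph{Temperley-Lieb recoupling theory and invariants of $3$-manifolds}. Princeton University Press, 1994.

\bibitem[Lam91]{Lam91} T.~Y.~Lam. \emph{A first course in noncommutative rings}. Springer, 1991.

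\bibitem[Lyl06]{Lyl06} S.~Lyle. Some $q$-analogues of the Carter-Payne theorem. arXiv:math/0604216, 2006.

\bibitem[Mar91]{Mar91} P.~P.~Martin. \emph{Potts models and related problems in statistical mechanics}. World Scientific, 1991.

\bibitem[Mor15]{Mor15} S.~Morrison. A formula for the Jones-Wenzl projections. arXiv:1503.00384, 2015.

\bibitem[MSS26]{MSS26} S.~Martin, C.~Sen\'ecal, and R.~A.~Spencer. Cell modules for the Temperley-Lieb algebra in mixed characteristic. arXiv:2601.17445, 2026.

\bibitem[RSA14]{RSA14} D.~Ridout and Y.~Saint-Aubin. Standard modules, induction and the structure of the Temperley-Lieb algebra. \emph{Adv. Theor. Math. Phys.}, 18(5):957--1041, 2014.

\bibitem[Spe20]{Spe20} R.~A.~Spencer. The modular Temperley-Lieb algebra. arXiv:2011.01328, 2020.

\bibitem[Spe21]{Spe21} R.~A.~Spencer. Modular valenced Temperley-Lieb algebras. arXiv:2108.10011, 2021.

\bibitem[STWZ21]{STWZ21} L.~Sutton, D.~Tubbenhauer, P.~Wedrich, and J.~Zhu. $\mathrm{SL}_2$ tilting modules in the mixed case. arXiv:2105.07724, 2021.

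\bibitem[TL71]{TL71} H.~N.~V.~Temperley and E.~H.~Lieb. Relations between the `percolation' and `colouring' problem and other graph-theoretical problems associated with regular planar lattices. \emph{Proc. Roy. Soc. London Ser. A}, 322:251--280, 1971.

\bibitem[Wen87]{Wen87} H.~Wenzl. On sequences of projections. \emph{C. R. Math. Rep. Acad. Sci. Canada}, 9(1):5--9, 1987.

\bibitem[Wes95]{Wes95} B.~W.~Westbury. The representation theory of the Temperley-Lieb algebras. \emph{Math. Z.}, 219:539--565, 1995.

\end{thebibliography}
\end{document}
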